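# Distributed TD(λ) is stable on every trajectory: the sharp universal step size and tuning-free finite-time bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doan, Maguluri and Romberg bounded the error of distributed TD(λ) for step sizes that shrink with the mixing time, the curvature, the reward scale and the spectral gap of the network. We show that, for lazy mixing matrices, none of these restrictions is needed. The unmodified algorithm is stable along every sequence of states if

$$\alpha\le \tfrac1{32}(1-\gamma)^{1/2}(1-\gamma\lambda)^{3/2}.$$

This threshold is optimal up to an absolute constant, for all $\gamma$ and $\lambda$. We prove a mean-square bound on this whole range. We also obtain tuning-free last-iterate and high-probability bounds that are polynomial in the mixing time. The corresponding known bounds are exponential or doubly exponential in it, even for single-agent TD(0).

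## 1. Setting

We use the model of [1]. The finite Markov chain $(s_k)$ is irreducible and aperiodic, with stationary law $\pi$ and an arbitrary initial state. The features $\phi_k=\phi(s_k)\in\mathbb R^d$ have norm at most 1, and the feature matrix $\Phi$ has full column rank. Agent $v\in\{1,\dots,N\}$ receives $r_k^v=r^v(s_k,s_{k+1})\in[-R,R]$. For $\gamma\in[0,1)$ and $\lambda\in[0,1]$, put

$$\beta=\gamma\lambda,\qquad \Lambda=\frac1{1-\beta},\qquad \varepsilon=(1-\gamma)(1-\beta),\qquad \alpha_\star=\frac{\sqrt\varepsilon}{\Lambda}=(1-\gamma)^{1/2}(1-\gamma\lambda)^{3/2}.$$

Note that $\varepsilon\Lambda^2\le1$, so $\alpha_\star\le\Lambda^{-2}$.

Let $z_{-1}=0$, $z_k=\beta z_{k-1}+\phi_k$ and $g_k=\phi_k-\gamma\phi_{k+1}$. Then $\|z_k\|\le\Lambda$. Stack the agents' estimates $\theta_k^v$ as the rows of $\Theta_k$, with $\Theta_0$ deterministic. The algorithm of [1] is

$$\Theta_{k+1}=W\Theta_k+\alpha_k(r_k-\Theta_kg_k)z_k^\top. \tag{1}$$

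Stacks of $N$ rows carry the Frobenius norm. Other matrices carry the operator norm.

**The network.** The matrix $W$ is doubly stochastic, and $\sigma=\|W-\mathbf 1\mathbf 1^\top/N\|<1$. Fix $\kappa\ge1$ such that

$$\|u-Wu\|^2\le\kappa(\|u\|^2-\|Wu\|^2)\quad\text{for all }u, \tag{2}$$

and define

$$\bar\alpha=\tfrac1{32}\min\{\alpha_\star,\ 1/(\kappa\Lambda^2)\},\qquad q=1-(1-\sigma)/5.$$

The choice $\kappa=(1+\sigma)/(1-\sigma)$ always works, by the triangle inequality on $\mathbf 1^\perp$. If all $W_{vv}\ge w$, where $0<w<1$, write $W=wI+(1-w)W'$ with $\|W'\|\le1$. Expanding the square gives $\|Wu\|^2\le\|u\|^2-\frac w{1-w}\|u-Wu\|^2$, so $\kappa=\max\{1,(1-w)/w\}$ works.

In particular, if $W$ is lazy ($W_{vv}\ge\frac12$), then **$\kappa=1$ and $\bar\alpha=\alpha_\star/32$ on every graph**. The same holds for symmetric positive semidefinite $W$.

**The target.** Let $A_k=z_kg_k^\top$, and let bars on $r$ and $\theta$ denote averages over agents. Let $\mathbb E_\pi$ refer to the two-sided stationary chain, with $z_k=\sum_{i\ge0}\beta^i\phi_{k-i}$. Put

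$$A=\mathbb E_\pi A_k,\qquad \theta^*=A^{-1}\mathbb E_\pi[\bar r_kz_k],\qquad \mu=\lambda_{\min}\big(\tfrac12(A+A^\top)\big).$$

By [2], $\theta^*$ is the TD(λ) fixed point and $\|x\|_A^2:=x^\top Ax\ge(1-\gamma)\Lambda\|\Phi x\|_\pi^2$. Hence the curvature $\mu$ is positive. It is the constant that the proofs in [1] use as $\sigma_{\min}$. Write

$$x_k=\bar\theta_k-\theta^*,\qquad Z_k=\Theta_k-\mathbf 1\bar\theta_k^\top,\qquad \delta_k=\bar r_k-g_k^\top\theta^*,\qquad \xi_k=\delta_kz_k.$$

Let $B$ be a uniform bound on $|\delta_k|$; one may always take $B\le R+2\|\theta^*\|$. Then

$$x_{k+1}=x_k-\alpha_kA_kx_k+\alpha_k\xi_k,\qquad \mathrm{MSE}_n:=\frac1N\sum_v\mathbb E\|\theta_n^v-\theta^*\|^2=\mathbb E\|x_n\|^2+\frac{\mathbb E\|Z_n\|^2}N. \tag{3}$$

Finally, let $\tau=\lceil\max\{t_{\rm mix},\Lambda\}\rceil$, where $t_{\rm mix}$ is the total-variation mixing time at level $1/4$. The symbols $c$, $C$ and $\lesssim$ involve only absolute constants.

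## 2. Previous work and new results

### Best known results

**Distributed TD.** The main theorem of [1] requires

$$\alpha\lesssim\min\Big\{\frac{1-\sigma}{\Lambda},\ \frac{\mu}{(1+R)\Lambda^2\tau_\alpha}\Big\},$$

where $\tau_\alpha$ is the mixing time to accuracy $\alpha$, which grows like $\log(1/\alpha)$. Its error floor is of order $\alpha\tau_\alpha\Lambda^2(1+R)(1+R+\|\theta^*\|)^2/\mu$, plus a network term. For steps $a/(k+1)$ with $a\ge1/\mu$, it obtains $O(\log^2n/n)$, but leaves the error at the end of a burn-in period unestimated.

The TD(0) analysis of Sun et al. [3] also restricts the step size by the spectral gap. Yang, Zhao and Liu [4] obtain $O(1/n)$ for a tracking algorithm, using a projection in the Markovian case.

**A single agent.**

- Moment bounds under Markov noise are known below instance-dependent step-size thresholds [5, 6].
- Samsonov et al. [7] obtain a universal step size by discarding data in windows that scale with $t_{\rm mix}$. They point out the remaining dilemma: either discard data, or scale the step size with $1/t_{\rm mix}$.
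- Li et al. [8] give a tuning-free last-iterate rate $\log^3n/n$ for regularized TD(0). Their bound has a factor exponential in the mixing scale.
- Lee and Orabona [9] prove the high-probability bound $\tilde O(\min\{\tau/\sqrt n,\ \tau^2/(\mu n)\})$ in $\|\cdot\|_A^2$ for averaged, unprojected TD(0). Their step size uses $\tau$. Without knowledge of $\tau$, their constants are doubly exponential in $\tau$.

### New results

**Theorem 1 (the universal step size).**

(a) Let $\bar\alpha\ge\alpha_0\ge\alpha_1\ge\dots>0$. For every sequence of features in the unit ball, every solution of $X_{k+1}=WX_k-\alpha_kX_kg_kz_k^\top$ satisfies $\|X_n\|\le1.05\|X_k\|$ for $n\ge k$. Moreover, on every trajectory of (1),

$$\frac{\|Z_n\|}{\sqrt N}\le1.05\,\mathcal N_n,\qquad \mathcal N_n:=q^n\frac{\|Z_0\|}{\sqrt N}+\Lambda R\sum_{k<n}\alpha_kq^{n-1-k}.$$

(b) There is an absolute constant $C_\star$ with the following property. For all $\gamma,\lambda,W$ and every constant step $\alpha\ge C_\star\alpha_\star$, there is an instance on which $\mathrm{MSE}_n$ grows exponentially. It has at most four states, at most two features and zero rewards.

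For the next result, let $T=\lceil C_0\tau\log(20/\mu)\rceil$, where $C_0$ is an absolute constant fixed in Section 6. Put $c_0=1/10240$ and

$$\chi_k=1+(\alpha_k\Lambda T)^2,\qquad \rho_k=\frac{c_0\mu\alpha_k}{\chi_k},\qquad y_k=\frac{\alpha_k\Lambda^2\tau\chi_k}{\mu},\qquad L_k=\sum_{j=k}^{n-1}\rho_j.$$

**Theorem 2 (mean-square error).** Suppose $\alpha_0\le\bar\alpha$ and $0\le\alpha_k-\alpha_{k+1}\le\alpha_k^2$. Then, for every $n\ge0$,

$$\mathrm{MSE}_n\lesssim e^{-L_0}(\|x_0\|^2+B^2y_0^2)+B^2\sum_{k<n}\rho_k(y_k+y_k^2)e^{-L_{k+1}}+\mathcal N_n^2.$$

**Corollary.**

(a) For every constant step $\alpha\le\bar\alpha$,

$$\mathrm{MSE}_n\lesssim e^{-\rho n}\|x_0\|^2+q^{2n}\frac{\|Z_0\|^2}N+B^2(y+y^2)+\Big(\frac{\alpha\Lambda R}{1-\sigma}\Big)^2.$$

If also $\alpha\le\mu/(\Lambda^2\tau)$, then $\rho\gtrsim\alpha\mu$ and $y+y^2\lesssim\alpha\Lambda^2\tau/\mu$.

(b) Let $\alpha_k=a/(k+k_0)$, with $a\ge2/(c_0\mu)$ and $k_0=a/\bar\alpha$. For all $n\ge1$,

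$$\mathrm{MSE}_n\lesssim\frac{a^2\Lambda^2\tau B^2}n+\Pi\frac{\log(en)}{n^2}.$$

Here $\Pi$ is a fixed polynomial in $a,k_0,\Lambda,\tau,(1-\sigma)^{-1},R,B$ and $\mathrm{MSE}_0$.

(c) *Tuning-free last iterate.* Let $n\ge3$ and $b=(\log n)/n\le\min\{\bar\alpha,(1-\sigma)/10\}$. Use $\alpha_k=\max\{\bar\alpha e^{-bk},b\}$. With $y_*=\Lambda^2\tau\log n/(\mu^2n)$ and $\alpha^\circ=\min\{\bar\alpha,1/(\Lambda T)\}$,

$$\mathrm{MSE}_n\lesssim B^2(y_*+y_*^2)+\Big(\frac{\Lambda Rb}{1-\sigma}\Big)^2+\big(\|x_0\|^2+B^2(y_0+y_0^2)\big)e^{-c\mu\alpha^\circ/b}+q^{2n}\frac{\|Z_0\|^2}N.$$

**Theorem 3 (averaging, with high probability).** Let $1\le m\le\tau$ and $nm\ge\max\{\Lambda^2\tau^2,(\Lambda\bar\alpha)^{-2}\}$. Run (1) from a common initial point with constant step $\alpha=1/(\Lambda\sqrt{nm})$, and set $\hat\theta^v=\frac1n\sum_{k<n}\theta_k^v$. For $p\in(0,1)$, put $\ell=\log(e/p)$ and $Y^2=\|x_0\|^2+B^2\tau\ell/m$. With probability at least $1-p$,

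$$\frac1N\sum_v\|\hat\theta^v-\theta^*\|_A^2\lesssim Y^2\min\Big\{\frac{\Lambda^2\tau\ell}{\mu n},\ \Lambda\sqrt{\frac mn}+\frac{\tau\ell\log^2(en)}n\Big\}+\frac{R^2}{(1-\sigma)^2nm}.$$

### Comparison

**With [1].** For lazy $W$, the admissible step size no longer depends on $\tau,\mu,R$ or $\sigma$. Corollary (a) removes the factor $\log(1/\alpha)$ from the error floor. Corollary (b) removes $\log^2n$ and bounds the transient polynomially.

**With [7].** Take $N=1$ and zero rewards. Theorem 1(a) and Corollary (a) give, for every $r\ge2$ and $\alpha\le\alpha_\star/32$,

$$\big(\mathbb E\|(I-\alpha A_{n-1})\cdots(I-\alpha A_0)x\|^r\big)^{1/r}\lesssim e^{-\rho n/r}\|x\|.$$

Thus exponential stability requires neither discarding data nor scaling the step with the mixing time. Only the rate depends on $\tau$.

**With [8].** In Corollary (c), the leading term is linear in $\tau$ rather than exponential. It has one logarithm rather than three, and needs no regularization.

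**With [9].** Take $N=1$ and $\lambda=0$. With $m=1$, Theorem 3 gives the rates of [9] without knowing $\tau$. With $m=\tau$, it improves them to $\tilde O(\min\{\sqrt{\tau/n},\ \tau/(\mu n)\})$.

**Scope.** Theorem 3 concerns a fixed horizon satisfying the stated sample-size condition, whereas [9] is uniform in time. Instance-dependent conditions may allow steps larger than $\bar\alpha$ on favourable instances. We do not claim that the dependence on $\kappa$ or $\chi_k$ is optimal.

**Origins of the methods.** Schapire and Warmuth [10] proved distribution-free loss bounds for a modified TD(λ). Our identity (4) is a pathwise version, with traces, of the Dirichlet-form identity of [11, 12]. The Poisson-equation correction is classical [13], and the matrix $Q_k$ in Section 6 is modelled on the observability Gramians of adaptive filtering.

## 3. A pathwise energy inequality

Let $e_k=z_k-z_{k-1}=\phi_k-z_{k-1}/\Lambda$, so that $\|e_k\|\le2$. Define

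$$S_k=2\varepsilon z_kz_k^\top+\beta e_ke_k^\top+\gamma e_{k+1}e_{k+1}^\top,\qquad K_k=\gamma z_kz_k^\top-\beta z_{k-1}z_{k-1}^\top.$$

Then $0\preceq S_k\preceq10I$ and $\|K_k\|\le\Lambda^2$.

**Lemma 1.** For every feature sequence and every $x$,

$$A_k+A_k^\top=S_k+K_k-K_{k+1}, \tag{4}$$

$$(g_k^\top x)^2\le2x^\top S_kx,\qquad \|K_{k+1}x\|^2\le\frac3\varepsilon x^\top S_kx,\qquad \|K_{k+1}\|\le4\Lambda. \tag{5}$$

*Proof.* We have $\phi_k=(1-\beta)z_k+\beta e_k$ and $\phi_{k+1}=(1-\beta)z_k+e_{k+1}$. Therefore

$$g_k=\varepsilon z_k+\beta e_k-\gamma e_{k+1}.$$

Put $u_j=z_j^\top x$. Then

$$x^\top A_kx=\varepsilon u_k^2+\beta u_k(u_k-u_{k-1})+\gamma u_k(u_k-u_{k+1}).$$

Applying $2u(u-u')=(u-u')^2+u^2-u'^2$ twice gives (4). The first bound in (5) follows from Cauchy–Schwarz, because $\varepsilon/2+\beta+\gamma\le1+\gamma\beta\le2$.

Next,

$$K_{k+1}x=\big(\gamma\phi_{k+1}-\beta(1-\gamma)z_k\big)u_k+\gamma z_{k+1}(e_{k+1}^\top x).$$

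Hence $\|K_{k+1}x\|\le2|u_k|+\gamma\Lambda|e_{k+1}^\top x|$, which gives the third bound. The second follows from Cauchy–Schwarz and $2/\varepsilon+\gamma\Lambda^2\le3/\varepsilon$. ∎

Stationary expectations in (4) give $\mathbb E_\pi S_k=A+A^\top$. In particular, $\|x\|_A^2\le5\|x\|^2$ and $\mu\le5$.

For $\alpha\le\bar\alpha$, define the energy

$$V_k^\alpha(X)=\operatorname{tr}\big(X(I-\alpha K_k)X^\top\big)\in\big[\tfrac{31}{32}\|X\|^2,\ \tfrac{33}{32}\|X\|^2\big].$$

**Lemma 2.** Let $X'=WX-\alpha Xg_kz_k^\top$, $D=\operatorname{tr}(XS_kX^\top)$ and $G=\|X\|^2-\|WX\|^2$. If $\alpha\le\bar\alpha$, then

$$V_{k+1}^\alpha(X')\le V_k^\alpha(X)-\tfrac\alpha2D-\tfrac12G.$$

*Proof.* Write $u=Xg_k$, $z=z_k$ and $J=I-\alpha K_{k+1}$. Expanding,

$$V_{k+1}^\alpha(X')=\operatorname{tr}(WXJX^\top W^\top)-2\alpha u^\top WXJz+\alpha^2\|u\|^2z^\top Jz.$$

Since $I-W^\top W\succeq0$ and $J\succeq\frac{31}{32}I$, the first term is at most $\operatorname{tr}(XJX^\top)-\frac{31}{32}G$. By (4),

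$$\operatorname{tr}(XJX^\top)-2\alpha u^\top Xz=V_k^\alpha(X)-\alpha D.$$

Three terms remain. By (5), (2) and the definition of $\bar\alpha$,

$$2\alpha^2u^\top XK_{k+1}z\le2\sqrt6\,\frac{\alpha}{\alpha_\star}\,\alpha D\le\frac{\alpha D}6,$$

$$\alpha^2\|u\|^2z^\top Jz\le\tfrac{33}{16}\alpha^2\Lambda^2D\le\frac{\alpha D}{12},$$

$$2\alpha u^\top(I-W)XJz\le\tfrac{33}{16}\alpha\Lambda\sqrt{2D\kappa G}\le\frac{\alpha D}4+8\big(\tfrac{33}{32}\big)^2\alpha\kappa\Lambda^2G\le\frac{\alpha D}4+\frac G3.$$

Adding these estimates proves the lemma. ∎

*Proof of Theorem 1(a).* Changing the step size costs at most

$$V_{k+1}^{\alpha_{k+1}}\le\big(1+\tfrac{32}{31}(\alpha_k-\alpha_{k+1})\Lambda^2\big)V_{k+1}^{\alpha_k}.$$

The product of these factors is at most $e^{1/31}$. Lemma 2 gives $\|X_n\|^2\le\frac{33}{31}e^{1/31}\|X_k\|^2\le1.05^2\|X_k\|^2$.

The subspace $\{\mathbf 1^\top X=0\}$ is invariant, and on it $G\ge(1-\sigma)\|X\|^2$. There each step multiplies the energy by a further factor at most $1-\frac{16}{33}(1-\sigma)\le q^2$. Thus $\|X_n\|\le1.05q^{n-k}\|X_k\|$ on this subspace, for any starting time $k$.

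Finally, $Z_k$ obeys the same recursion on this subspace, with the added term $\alpha_k(r_k-\bar r_k\mathbf 1)z_k^\top$. This term has norm at most $\alpha_k\sqrt N R\Lambda$. Superposition completes the proof. ∎

## 4. Proof of Theorem 1(b)

With zero rewards and a common initial point, all agents follow the single-agent recursion, and $\theta^*=0$. So we may take $N=1$. Put $h=\sqrt\varepsilon$, and recall that $h\Lambda\le1$.

If $h>1/400$, use one state with $\phi=1$. Then $\theta_{k+1}=(1-\alpha(1-\gamma)z_k)\theta_k$ with $z_k\ge1$. Since $\alpha_\star(1-\gamma)=h^3$, every $\alpha\ge3\cdot400^3\alpha_\star$ gives $|\theta_{k+1}|\ge2|\theta_k|$.

Now let $h\le1/400$. We first treat $\alpha=53\alpha_\star$ on a deterministic 4-cycle, with unnormalized features.

**Step 1: the features.** On sequences indexed by $\mathbb Z_4$, use the inner product $\langle a,a'\rangle=\frac14\sum_ka_ka'_k$ and the shift $(Fa)_k=a_{k+1}$. Products of sequences are entrywise. Set

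$$\psi=(2,\,1-\beta,\,0,\,1+\beta),\qquad \zeta=(\Lambda+1,\,\Lambda,\,\Lambda-1,\,\Lambda),$$

$$d=(h-2h\Lambda,\ h+4,\ h+2h\Lambda,\ h-4),\qquad g^\psi=(I-\gamma F)\psi.$$

Then $\zeta_k=\beta\zeta_{k-1}+\psi_k$ and $\langle\zeta,d\rangle=0$. Also $|\zeta_k|\le2\Lambda$, $|d_k|\le5$ and $|g_k^\psi|\le2$.

Since $\langle\zeta,d\rangle=0$, there is a periodic sequence $a$ with $a_{k+1}=a_k-\zeta_kd_k$. Normalize it by $\langle F\psi,a\rangle=0$. Its entries differ by at most $20\Lambda$, and $F\psi\ge0$, so $|a_k|\le20\Lambda$. Furthermore,

$$\langle g^\psi,a\rangle=\langle F\psi,Fa\rangle=-\langle F\psi,\zeta d\rangle=2\Lambda-\beta h(\Lambda^2-\tfrac12)\ge\Lambda.$$

Define

$$v=d-\alpha g^\psi a,\qquad f=(I-\gamma F)^{-1}v,\qquad u=(I-\beta F^{-1})^{-1}f.$$

The map $v\mapsto u$ multiplies constants by $1/h^2$. On the other three Fourier modes its multipliers have modulus at most 1. The mean of $d$ is $h$, and the mean of $v$ is at most $h-\alpha\Lambda$. Using $\alpha\Lambda=53h$, we get

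$$\langle u,d\rangle\le\frac{h-\alpha\Lambda}h+5(5+40\alpha\Lambda)=-27+10600h<0. \tag{6}$$

Give state $k$ the feature vector $(tf_k,\psi_k)$, where $t>0$ is small. The two features are linearly independent. Otherwise $u$ would be a multiple of $\zeta$, contradicting (6).

**Step 2: an expanding eigenvalue.** The periodic trace is $z_k=(tu_k,\zeta_k)$, and $g_k=(tv_k,g_k^\psi)$. Let $M$ be the product of the four matrices $I-\alpha z_kg_k^\top$ over a period. At $t=0$,

$$M=\operatorname{diag}(1,\nu),\qquad \nu=\prod_k(1-\alpha\zeta_kg_k^\psi).$$

Here $|\alpha\zeta_kg_k^\psi|\le212h<1$. Summing the algebraic identity (4) over a period gives $\sum_k\zeta_kg_k^\psi>0$. Hence $0<\nu\le\exp(-\alpha\sum_k\zeta_kg_k^\psi)<1$.

Start at $x_0=(1,t\alpha a_0)$. By induction on $k\le4$, as $t\to0$,

$$x_k=(1+O(t^2),\ t\alpha a_k+O(t^3)),\qquad g_k^\top x_k=td_k+O(t^3).$$

Consequently,

$$(M-I)x_0=\big(-4\alpha\langle u,d\rangle t^2+O(t^4),\ O(t^3)\big),$$

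$$(M-I)(0,1)^\top=\big(O(t),\ \nu-1+O(t^2)\big).$$

The vectors $x_0$ and $(0,1)^\top$ have determinant 1. By (6), for small $t$,

$$\det(M-I)=4\alpha\langle u,d\rangle(1-\nu)t^2+O(t^4)<0.$$

Thus, for small $t$, the matrix $M$ has real eigenvalues $\nu_1>1>\nu_2>0$.

**Step 3: the actual trace.** The trace started from $z_{-1}=0$ converges to the periodic trace, so the successive period matrices converge to $M$. In eigencoordinates $(w_1,w_2)$ of $M$, every matrix close enough to $M$ preserves the cone $|w_2|\le|w_1|$. On that cone it multiplies $|w_1|$ by at least $(1+\nu_1)/2$.

Every individual update is invertible, because $|\alpha g_k^\top z_k|\le212h+O(t^2)<1$. Pulling a nonzero vector of the cone back from a late period therefore gives a $\theta_0$ whose orbit $\theta_n^{\rm cyc}$ grows exponentially.

**Step 4: aperiodicity and normalization.** Start the chain at 0. Let it advance with probability $1-p$ and stay with probability $p$. It is irreducible and aperiodic, and

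$$\mathbb E\|\theta_n\|^2\ge(1-p)^n\|\theta_n^{\rm cyc}\|^2.$$

This grows exponentially when $p>0$ is small.

For small $t$, the features have norm at most $\sqrt5$. Given any $\alpha\ge265\alpha_\star$, multiply them by $\sqrt{53\alpha_\star/\alpha}$. They now lie in the unit ball, and step size $\alpha$ reproduces the recursion above. Thus $C_\star=3\cdot400^3$ covers both cases. ∎

## 5. Noise and mixing

Write $D_k=x_k^\top S_kx_k$ and $\Delta_k=x_{k+1}-x_k$. By (5),

$$\|\Delta_k\|\le\alpha_k\Lambda\big(B+\min\{\sqrt{2D_k},\,2\|x_k\|\}\big). \tag{7}$$

**Lemma 3.** If $\alpha=\alpha_k\le\bar\alpha$, then

$$V_{k+1}^\alpha(x_{k+1})\le V_k^\alpha(x_k)-\tfrac\alpha2D_k+2\alpha\xi_k^\top x_k+C\alpha^2\Lambda^2B(B+\|x_k\|).$$

*Proof.* Put $x'=(I-\alpha A_k)x_k$ and $J=I-\alpha K_{k+1}$. Then

$$V_{k+1}^\alpha(x_{k+1})=V_{k+1}^\alpha(x')+2\alpha\delta_kz_k^\top Jx'+\alpha^2\delta_k^2z_k^\top Jz_k.$$

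Apply Lemma 2 with $N=1$ to the first term. The last term is at most $2\alpha^2\Lambda^2B^2$. For the middle term,

$$z_k^\top Jx'-z_k^\top x_k=-\alpha z_k^\top K_{k+1}x_k-\alpha(g_k^\top x_k)z_k^\top Jz_k.$$

By (5), this has modulus at most $7\alpha\Lambda^2\|x_k\|$. ∎

Let $\mathbb E_k$ denote conditioning on $\mathcal F_k=\sigma(s_0,\dots,s_k)$. Both $x_k$ and $K_k$ are $\mathcal F_k$-measurable.

**Lemma 4.** For all $k,j\ge0$,

$$\|\mathbb E_k\xi_{k+j}\|\lesssim\Lambda Be^{-cj/\tau},\qquad \|\mathbb E_kA_{k+j}-A\|\lesssim\Lambda e^{-cj/\tau},\qquad \|\mathbb E_kS_{k+j}-A-A^\top\|\lesssim e^{-cj/\tau}.$$

*Proof.* Let $t=k+j$. Each of $\xi_t,A_t,S_t$ is a function of $(z_{t-1},s_t,s_{t+1})$. On $\|z\|\le\Lambda$, this function is bounded by $Cg$ and is $Cg/\Lambda$-Lipschitz in $z$, where $g=\Lambda B,\ \Lambda,\ 1$ respectively.

Put $i=\lfloor j/2\rfloor$ and replace $z_{t-1}$ by $\sum_{l=1}^i\beta^{l-1}\phi_{t-l}$. This changes the function by at most $Cg\beta^i\le Cge^{-i/\tau}$, for both the actual and the stationary chain.

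The truncated function depends only on $s_{t-i},\dots,s_{t+1}$. Given $\mathcal F_k$, the law of these states is within $2^{-\lfloor(j-i)/\tau\rfloor}$ of its stationary law in total variation [14, §4.5]. The stationary means of the untruncated functions are $0$, $A$ and $A+A^\top$. ∎

## 6. Proof of Theorem 2 and the Corollary

**A Gramian.** Lemma 3 dissipates only $D_k$, which may vanish even when $x_k$ is large. We convert it into a decrease proportional to $\|x_k\|^2$.

By Lemma 4, we can fix $C_0$ so that $T\ge2$ and $\mathbb E_kS_{k+j}\succeq\mu I$ for all $j\ge T$. Put

$$Q_k=\sum_{j\ge0}(1-1/T)^j\,\mathbb E_kS_{k+j}.$$

Every summand is positive semidefinite, and $(1-1/T)^T\ge1/4$. Therefore

$$\tfrac14\mu TI\preceq Q_k\preceq10TI,\qquad Q_k=\mathbb E_k[S_k+(1-1/T)Q_{k+1}].$$

Young's inequality gives

$$x_{k+1}^\top Q_{k+1}x_{k+1}\ge\big(1-\tfrac1{2T}\big)x_k^\top Q_{k+1}x_k-20T^2\|\Delta_k\|^2.$$

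Take conditional expectations and use (7). With $\alpha=\alpha_k$,

$$\mathbb E_k[x_{k+1}^\top Q_{k+1}x_{k+1}]\ge x_k^\top Q_kx_k+\tfrac\mu8\|x_k\|^2-(1+80\alpha^2\Lambda^2T^2)\mathbb E_kD_k-40\alpha^2\Lambda^2T^2B^2. \tag{8}$$

**A Poisson correction.** Let $h_k=\sum_{j\ge0}\mathbb E_k\xi_{k+j}$. By Lemma 4, $\|h_k\|\le H:=C_1\Lambda\tau B$ for an absolute constant $C_1$. Also $h_k=\mathbb E_k[\xi_k+h_{k+1}]$. By (7),

$$\mathbb E_k[\xi_k^\top x_k+h_{k+1}^\top x_{k+1}]\le h_k^\top x_k+\alpha\Lambda H(B+2\|x_k\|). \tag{9}$$

**The Lyapunov function.** Define

$$w(\alpha)=\frac{\alpha}{320(1+\alpha^2\Lambda^2T^2)},\qquad U_k^\alpha=V_k^\alpha(x_k)+2\alpha h_k^\top x_k+4\alpha^2H^2-w(\alpha)x_k^\top Q_kx_k.$$

We have $10Tw(\alpha)\le1/64$ and $2\alpha H\|x\|\le\|x\|^2/4+4\alpha^2H^2$. Hence

$$\tfrac12\|x_k\|^2\le U_k^\alpha\le2\|x_k\|^2+8\alpha^2H^2. \tag{10}$$

Note that $w(\alpha)(1+80\alpha^2\Lambda^2T^2)\le\alpha/4$, that $w(\alpha_k)\mu/8=4\rho_k$, and that $\rho_ky_k=c_0\alpha_k^2\Lambda^2\tau$. Combine Lemma 3 with (8) and (9). The total coefficient of $\mathbb E_kD_k$ is negative, so

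$$\mathbb E_kU_{k+1}^{\alpha_k}\le U_k^{\alpha_k}-4\rho_k\|x_k\|^2+C\rho_ky_kB(B+\|x_k\|)+\alpha_k^3\Lambda^2T^2B^2. \tag{11}$$

**Changing the step size.** Let

$$\eta_k=(\alpha_k-\alpha_{k+1})\Lambda^2+10T|w(\alpha_k)-w(\alpha_{k+1})|.$$

The function $w$ is unimodal and the steps are monotone. Thus $\sum_k\eta_k\le1/32+2/64=1/16$. By (10),

$$U_{k+1}^{\alpha_{k+1}}\le(1+2\eta_k)U_{k+1}^{\alpha_k}+2(\alpha_k-\alpha_{k+1})H\|x_{k+1}\|.$$

The last term is at most $C\rho_ky_kB(B+\|x_k\|)$, by (7) and $\alpha_k-\alpha_{k+1}\le\alpha_k^2$. It can therefore be merged with the corresponding term in (11).

**Conclusion.** Young's inequality and (10) give

$$Cy_kB\|x_k\|\le2\|x_k\|^2+C'y_k^2B^2,\qquad -2\|x_k\|^2\le-U_k^{\alpha_k}+8\alpha_k^2H^2.$$

Since $\mu\le5$, we have $T^2\lesssim\tau^2/\mu$. Together with $y_k\ge\alpha_k\Lambda^2\tau/\mu$, this yields $\alpha_k^2H^2\lesssim y_k^2B^2$ and $\alpha_k^3\Lambda^2T^2\lesssim\rho_ky_k^2$. Consequently,

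$$\mathbb EU_{k+1}^{\alpha_{k+1}}\le(1+2\eta_k)\big[(1-\rho_k)\mathbb EU_k^{\alpha_k}+CB^2\rho_k(y_k+y_k^2)\big].$$

Here $0<\rho_k\le1$ and $\prod_k(1+2\eta_k)\le e^{1/8}$. Iterating and using (10) bounds $\mathbb E\|x_n\|^2$. Theorem 2 now follows from (3) and Theorem 1(a). ∎

*Proof of the Corollary.*

(a) Sum the geometric series. If $\alpha\le\mu/(\Lambda^2\tau)$, then $\alpha\Lambda T\lesssim\mu\log(20/\mu)\lesssim1$. Hence $\chi\lesssim1$ and $y\lesssim1$.

(b) The step condition of Theorem 2 holds because $a\ge1$. Put $t_k=k+k_0$ and $K=a\Lambda T$. Then $\rho_k\ge2t_k/(t_k^2+K^2)$. Comparing this bounded unimodal function with its integral gives

$$e^{-L_k}\le e^{-L_{k+1}}\lesssim(t_k^2+K^2)/n^2.$$

Also,

$$\rho_ky_k\le\frac{a^2\Lambda^2\tau}{t_k^2},\qquad \rho_ky_k^2\le\frac{a^4\Lambda^4\tau^2(t_k^2+K^2)}{t_k^5}.$$

The sum in Theorem 2 is therefore at most a constant times

$$n^{-2}\big[a^2\Lambda^2\tau(n+K^2)+a^4\Lambda^4\tau^2(\log(en)+K^4)\big].$$

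Finally, $\alpha_k\le a/(k+1)\le a(n-k)/n$ for $k<n$. This gives $\mathcal N_n\lesssim(\sqrt{\mathrm{MSE}_0}+a\Lambda R)/(n(1-\sigma)^2)$. Since $1/\mu\le a$, all remaining factors are polynomial in the listed quantities.

(c) We have $\alpha_k-\alpha_{k+1}\le b\alpha_k\le\alpha_k^2$ and $\alpha_n=b$. Let $k_1$ be the first index with $\alpha_{k_1}\le\alpha^\circ$, or $n$ if there is none. Then $\alpha_{k_1}\ge\alpha^\circ/2$, and $\chi_k\le2$ for $k_1\le k<n$. Telescoping gives

$$L_k\ge\frac{c_0\mu}{2b}(\alpha_k-b)\qquad(k_1\le k\le n).$$

It follows that $L_{k_1}\ge c\mu\alpha^\circ/b-1$, and that $y_k\lesssim(1+L_k)y_*$ for $k_1\le k<n$. For $k<k_1$, use $y_k\le y_0$. Since $\rho_k=L_k-L_{k+1}\le1$, comparison with integrals gives

$$\sum_{k<n}\rho_k(1+L_k)^2e^{-L_{k+1}}\lesssim1,\qquad \sum_{k<k_1}\rho_ke^{-L_{k+1}}\lesssim e^{-L_{k_1}}.$$

Lastly, $\alpha_k\le be^{b(n-k)}$ and $b\le(1-\sigma)/10$ imply $\sum_k\alpha_kq^{n-1-k}\lesssim b/(1-\sigma)$. ∎

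**The leading error floor is attained.** Take $\lambda=0$ and $\phi\equiv1$, so that $\mu=1-\gamma$. Let $s_k\in\{\pm1\}$ flip with probability $p\le1/4$, and let $\bar r_k=Bs_k$. Then $\tau\asymp1/p$ and $x_{k+1}=(1-\alpha\mu)x_k+\alpha Bs_k$. With $a_1=1-\alpha\mu$ and $a_2=1-2p$, the limiting variance is

$$\frac{\alpha^2B^2(1+a_1a_2)}{(1-a_1^2)(1-a_1a_2)}\ge\frac{\alpha B^2}{2\mu(\alpha\mu+2p)}.$$

For $\alpha\mu\le p$, this is at least $c\alpha\tau B^2/\mu$, matching Corollary (a).

## 7. Proof of Theorem 3

We use Pinelis's inequality [15, Theorem 3.5]. If Hilbert-space martingale differences have norms at most $b_i$, then the maximal norm of their partial sums exceeds $u$ with probability at most $2\exp(-u^2/(2\sum_i b_i^2))$. Applying it to blocks of length $\tau$, a standard device (see [16]), gives the following.

**Lemma 5.** Let $G_k$ be $\mathcal F_{k+1}$-measurable matrices with $\|G_k\|\le g$ and $\|\mathbb E_kG_{k+j}\|\le ge^{-cj/\tau}$. Let $v_k$ be $\mathcal F_k$-measurable with $\|v_k\|\le r$, and let $n\ge\tau$. With probability at least $1-p/4$, for all $t\le n$,

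$$\Big\|\sum_{k<t}G_kv_k\Big\|\lesssim g\Big(r\sqrt{n\tau\ell}+\tau\sum_{k<t}\|v_{k+1}-v_k\|\Big).$$

*Proof.* Put $H_k=\sum_{j\ge0}\mathbb E_kG_{k+j}$, so that $\|H_k\|\lesssim g\tau$. The matrices

$$M_i=\sum_{k=i\tau}^{(i+1)\tau-1}G_k+H_{(i+1)\tau}-H_{i\tau}$$

are $\mathcal F_{(i+1)\tau}$-measurable and satisfy $\mathbb E_{i\tau}M_i=0$ and $\|M_i\|\lesssim g\tau$.

The last incomplete block of $[0,t)$ contributes at most $g\tau r$. In each complete block, replace $v_k$ by $v_{i\tau}$. This costs at most $g\tau\sum_{k<t}\|v_{k+1}-v_k\|$ in total. What remains is

$$\sum_iM_iv_{i\tau}+\sum_i(H_{i\tau}-H_{(i+1)\tau})v_{i\tau}.$$

By Pinelis's inequality, the first sum is $O(gr\sqrt{n\tau\ell})$ uniformly in $t$, with the stated probability. Summation by parts bounds the second by $Cg\tau(r+\sum_{k<t}\|v_{k+1}-v_k\|)$. ∎

The hypotheses of Theorem 3 imply

$$\alpha\le\bar\alpha,\qquad n\ge\tau,\qquad \alpha\Lambda^2\tau\le1,\qquad \alpha^2\Lambda^2n=1/m,\qquad B\le B\sqrt{\tau\ell/m}\le Y. \tag{12}$$

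If $Y=0$, then $x_k\equiv0$ and only Step 4 is needed. Assume $Y>0$.

Let $\tilde x_k$ be the projection of $x_k$ onto the ball of radius $\Gamma Y$, where $\Gamma\ge1$ is an absolute constant chosen below. This projection is used only in the proof. It satisfies $\|\tilde x_{k+1}-\tilde x_k\|\le\|\Delta_k\|$.

By Lemma 4, Lemma 5 applies to the three pairs $(\xi_k^\top,\tilde x_k)$, $(\xi_k,1)$ and $(A_k-A,\tilde x_k)$. We work on the event where all three conclusions hold.

**Step 1: boundedness.** Suppose that $t\le n$ and $\|x_k\|\le\Gamma Y$ for all $k<t$. Sum Lemma 3, and use Lemma 5, (7) and (12). With $C$ independent of $\Gamma$,

$$\tfrac{31}{32}\|x_t\|^2+\tfrac\alpha2\sum_{k<t}D_k\le C(1+\Gamma)Y^2+C\alpha^2\Lambda^2\tau B\sum_{k<t}\sqrt{D_k}.$$

The last term is at most $\frac\alpha4\sum_{k<t}D_k+Cn\alpha^3\Lambda^4\tau^2B^2$, and $n\alpha^3\Lambda^4\tau^2B^2\le Y^2$ by (12). For $\Gamma$ large enough, we conclude that $\|x_t\|\le\Gamma Y$.

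By induction, $\tilde x_k=x_k$ for all $k\le n$. The same inequality, together with (7), gives

$$\sum_{k<n}D_k\lesssim\frac{Y^2}\alpha,\qquad \sum_{k<n}\|\Delta_k\|^2\lesssim\frac{B^2}m+\alpha\Lambda^2Y^2\lesssim\frac{Y^2}\tau. \tag{13}$$

**Step 2: the fast rate.** Let $\hat x=\frac1n\sum_{k<n}x_k$. By (3),

$$nA\hat x=\frac{x_0-x_n}\alpha+\sum_{k<n}\xi_k-\sum_{k<n}(A_k-A)x_k.$$

By (13), $\sum_k\|\Delta_k\|\lesssim Y\sqrt{n/\tau}$. Lemma 5 and $m\le\tau$ now give $\|A\hat x\|\lesssim\Lambda Y\sqrt{\tau\ell/n}$. Since $\mu\|\hat x\|\le\|A\hat x\|$,

$$\|\hat x\|_A^2\le\frac{\|A\hat x\|^2}\mu\lesssim\frac{\Lambda^2Y^2\tau\ell}{\mu n}.$$

**Step 3: the curvature-free rate.** By Lemma 4, choose $b=\lceil C\tau\log(en)\rceil$ so that $\mathbb E_kS_{k+j}\succeq A+A^\top-I/n$ for $j\ge b$. Divide $[0,n)$ into complete blocks $I_i=[t_i,t_i+2b)$ and a remainder shorter than $2b$. Set

$$\Xi_i=\sum_{k\in I_i}\tilde x_{t_i}^\top S_k\tilde x_{t_i}\in[0,\Xi_*],\qquad \Xi_*=20b\Gamma^2Y^2.$$

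Then $\mathbb E_{t_i}\Xi_i\ge b(2\|\tilde x_{t_i}\|_A^2-\Gamma^2Y^2/n)$.

Because $e^{-u}\le1-u/2$ on $[0,1]$, successive conditioning shows that $\exp\big(\sum_i(\frac12\mathbb E_{t_i}\Xi_i-\Xi_i)/\Xi_*\big)$ has mean at most 1. Outside a further event of probability $p/4$, we therefore have

$$\sum_ib\|x_{t_i}\|_A^2\lesssim\sum_i\Xi_i+bY^2\ell.$$

For $k\in I_i$, we have $\|x_k-x_{t_i}\|^2\le2b\sum_{j\in I_i}\|\Delta_j\|^2$. Use this to replace $x_{t_i}$ by $x_k$ on both sides. The remainder block contributes $O(bY^2)$. Thus

$$\sum_{k<n}\|x_k\|_A^2\lesssim\sum_{k<n}D_k+b^2\sum_{k<n}\|\Delta_k\|^2+bY^2\ell\lesssim Y^2\Big(\frac1\alpha+\tau\ell\log^2(en)\Big),$$

by (13). Convexity gives

$$\|\hat x\|_A^2\lesssim Y^2\Big(\Lambda\sqrt{\frac mn}+\frac{\tau\ell\log^2(en)}n\Big).$$

**Step 4: the network.** Since $Z_0=0$, Theorem 1(a) gives, on every trajectory,

$$\frac{\|Z_k\|}{\sqrt N}\lesssim\frac{\alpha\Lambda R}{1-\sigma}=\frac R{(1-\sigma)\sqrt{nm}}.$$

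Finally,

$$\frac1N\sum_v\|\hat\theta^v-\theta^*\|_A^2\le\|\hat x\|_A^2+\frac5N\max_{k<n}\|Z_k\|^2.$$

Combining Steps 2–4 proves the theorem, with total failure probability at most $p$. ∎
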